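\documentclass{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\f}{\mathbb F}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Permutation polynomials of the form $X^rL(X)$]{On permutation polynomials of the form $X^rL(X)$ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chou and Hou determined when $X^{q-2}+X^{q^2-2}+\cdots+X^{q^a-2}$ permutes $\f_{q^e}$. We extend their theorem to arbitrary coefficients and to further exponents: if $L\in\f_{q^e}[X]$ is any $q$-linearized polynomial of degree less than $q^e$ and $1\le d\le q$, then $L(X)/X^d$ permutes $\f_{q^e}^*$ only if $L$ is a monomial. For $q>2$ this fails at both $d=0$ and $d=q+1$. The case $d=2$ is an analogue, valid over every finite field, of Payne's theorem. We also bound the value set of $L(X)/X^d$, and we classify the permutations $L(X)^b/X^d$ for all positive integers $b,d$ in characteristic greater than $12bd(b+d)$.
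\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $q$ be a power of a prime $p$ and let $e\ge 2$. A {\em permutation polynomial} (PP) of $\f_{q^e}$ is a polynomial that maps $\f_{q^e}$ bijectively onto itself. Many PPs occur among the polynomials $g_{n,q}$ of \cite{Hou-JCTA-2011}, which are defined by
\[
g_{n,q}(X^q-X)=\sum_{\lambda\in\f_q}(X+\lambda)^n.
\]
The following result on $g_{q^{a+1}-2,q}$ was conjectured by Fernando, Hou and Lappano \cite[Conjecture~5.1]{FHL} and proved by Chou and Hou.

\begin{thm}[\cite{Chou-Hou}]\label{T1.1}
For $1\le a\le pe-2$, the polynomial $X^{q-2}+X^{q^2-2}+\cdots+X^{q^a-2}$ is a PP of $\f_{q^e}$ precisely when $a=q=2$, or $a=1$ and $\gcd(q-2,q^e-1)=1$.
\end{thm}

On $\f_{q^e}^*$ this polynomial equals $L(X)/X^2$ for one particular $q$-linearized polynomial
\begin{equation}\label{1.1}
L=\sum_{i=0}^{e-1}c_iX^{q^i}\in\f_{q^e}[X].
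\end{equation}
In characteristic $2$ the particular choice of $L$ is irrelevant. Payne's theorem \cite{Payne} states that for $q=2$, the map $L(X)/X$ permutes $\f_{2^e}^*$ only if $L$ is a monomial, and taking square roots gives the same for $L(X)/X^2$. Hou \cite{Hou-PAMS-2004} proved a $q$-ary version for $L(X)/X$. More recently, Fan \cite{Fan} and Ni, Pang, Yu and Yuan \cite{NPYY} settled a conjecture of Masuda, Rubio and Santiago \cite{MRS} by classifying the PPs $X^rL(X)$, for all $r$, when $L$ is the binomial $X^q+cX$. We know of no earlier classification of the permutations $L(X)/X^2$ with arbitrary $L$ in odd characteristic. It is the case $d=2$, $q=p$ of our main result.

\begin{thm}\label{T1.2}
Let $L$ be as in \eqref{1.1}, and let $r$ be a positive integer such that
\[
r\equiv -dq^h\pmod{(q^e-1)/(q-1)}\quad\text{for some}\ 1\le d\le q\ \text{and}\ 0\le h<e.
\]
Then $X^rL(X)$ is a PP of $\f_{q^e}$ if and only if, for some $i$, we have $L=c_iX^{q^i}$, $c_i\ne0$ and $\gcd(r+q^i,q^e-1)=1$.
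\end{thm}

Within the class $g_{n,q}$, this gives the following, which is Theorem~\ref{T1.1} when $d=2$.

\begin{cor}\label{C1.3}
Let $2\le d\le q$ and $1\le a\le pe-2$. Then
\begin{equation}\label{1.2}
g_{q^{a+1}-d,q}=(-1)^d(X^{q-d}+X^{q^2-d}+\cdots+X^{q^a-d}),
\end{equation}
and this is a PP of $\f_{q^e}$ if and only if
\begin{itemize}
\item[(i)] $a=q=2$, or
\item[(ii)] $a=1$ and $\gcd(q-d,q^e-1)=1$.
\end{itemize}
\end{cor}

A nonconstant polynomial $f$ that does not permute $\f_{q^e}$ omits at least $(q^e-1)/\deg f$ values \cite{Wan}. For our polynomials there is a bound that does not involve the degree.

\begin{thm}\label{T1.4}
Assume that $L$ has at least two terms, that $2\le d\le q$, and that $d$ is not a power of $p$. Then $X^{q^e-1-d}L(X)$ omits at least $q^{e/2}/(2d-2)$ values of $\f_{q^e}$.
\end{thm}

In large characteristic we can also allow a power of $L$. The bound on $p$ is independent of $q$, $e$ and $L$.

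\begin{thm}\label{T1.5}
Let $b,d$ be positive integers, let $p>12bd(b+d)$, and let $L$ be as in \eqref{1.1}. Then $L(X)^b/X^d$ permutes $\f_{q^e}^*$ if and only if, for some $i$, we have $L=c_iX^{q^i}$, $c_i\ne 0$ and $\gcd(bq^i-d,q^e-1)=1$.
\end{thm}

\begin{rmk}\label{R1.6}
\begin{itemize}
\item[(i)] For all $q>2$ and $e\ge2$, the interval $1\le d\le q$ in Theorem~\ref{T1.2} cannot be enlarged at either end. Let $L=X^q-cX$, where $c\in\f_{q^e}^*$ is not a $(q-1)$th power. Then both $L(X)$ and $L(X)/X^{q+1}=X^{-1}-cX^{-q}$ permute $\f_{q^e}^*$.

\item[(ii)] Taking $q=p$ in (i) shows that the conclusion of Theorem~\ref{T1.5} can fail when $p=bd-1$. We do not claim that the bound $12bd(b+d)$ is optimal.

\item[(iii)] We do not classify the PPs $X^rL(X)$ for the remaining values of $r$. In characteristic $2$, such a classification would have to include the bilinear PPs $XL(X)$ of \cite{BCHO} and the examples that come from the exceptional polynomials $(X+X^2+\cdots+X^{2^{m-1}})^{2^m+1}/X^{2^m}$, $m$ odd, of \cite{Cohen-Matthews}.
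\end{itemize}
\end{rmk}

The proof of Theorem~\ref{T1.1} in \cite{Chou-Hou} combines the Hasse-Weil bound with Hermite's criterion, applied with many different exponents. Our approach has two parts.

\begin{itemize}
\item[(1)] For $b=1$, we apply Hermite's criterion once. The exponent is $q^k-1$, where $k$ is the distance between two cyclically consecutive nonzero coefficients of $L$. The resulting Hermite coefficient is, up to sign, a product of powers of those two coefficients.

\item[(2)] For $b\ge 2$, we use the exponents $j(q^k-1)$. They lead to a sequence of polynomials in one variable, and a Wronskian argument shows that the first $2(b+d)$ of these have no common root other than possibly $1$.
\end{itemize}

Exponents of the form $q^k-1$ were used in \cite[Sections 6.2, 7 and 8]{Chou-Hou} for $a\ge e-1$, and in \cite{NPYY} for binomials. The use of multivariate polynomials to record such computations is also taken from \cite{Chou-Hou}. When $d=1$, our coefficient is a power of a principal minor of the Dickson matrix of $L$; such minors are the usual tool in proofs of Payne's theorem. What is new in (1) is that a suitable $k$ makes the computation triangular for every $L$ and every $1\le d\le q$.

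Section~2 fixes the notation and proves two lemmas. Section~3 treats $b=1$ and contains the proofs of Theorem~\ref{T1.2}, Corollary~\ref{C1.3} and Theorem~\ref{T1.4}. Section~4 treats $b\ge2$ and proves Theorem~\ref{T1.5}. Neither Theorem~\ref{T1.1} nor Payne's theorem is used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

For $f\in\f_{q^e}[X]$ and $N>0$, put
\[
C(N)=-\sum_{x\in\f_{q^e}}f(x)^N.
\]
This is the coefficient of $X^{q^e-1}$ in $f^N\bmod(X^{q^e}-X)$. If $f$ is a PP of $\f_{q^e}$, then $C(N)=0$ for $0<N<q^e-1$; this is the easy half of Hermite's criterion \cite[Theorem~7.4]{LN}. As in \cite{Chou-Hou}, $[F:M]$ stands for the coefficient of a monomial $M$ in a polynomial $F$.

The subscripts of the coefficients $c_i$ and of the indeterminates $X_0,\dots,X_{e-1}$ are taken modulo $e$. For $x\in\f_{q^e}$, write $\mathbf x=(x,x^q,\dots,x^{q^{e-1}})$. Define the linear forms
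\[
Y_i=\sum_{j=0}^{e-1}c_{j-i}^{q^i}X_j,\qquad 0\le i\le e-1,
\]
so that $Y_i(\mathbf x)=L(x)^{q^i}$.

\begin{lem}\label{L2.1}
If $F\in\f_{q^e}[X_0,\dots,X_{e-1}]$ has total degree at most $e(q-1)$, then
\[
-\sum_{x\in\f_{q^e}}F(\mathbf x)=[F:(X_0\cdots X_{e-1})^{q-1}].
\]
\end{lem}

\begin{proof}
We may assume that $F$ is a nonconstant monic monomial. Replacing a factor $X_j^q$ by $X_{j+1}$ does not change $F(\mathbf x)$ and lowers the degree. After finitely many replacements all exponents are at most $q-1$, and then $F(\mathbf x)=x^E$, where $0<E\le q^e-1$ has these exponents as its base-$q$ digits. Now $-\sum_xx^E$ is $1$ if $E=q^e-1$ and $0$ otherwise. In the first case the final monomial has degree $e(q-1)$, so no replacement was made and $F=(X_0\cdots X_{e-1})^{q-1}$.
\end{proof}

When $L$ has at least two terms, we put
\begin{equation}\label{2.1}
u=\min\{i\ge 0:c_{-i}\ne0\},\qquad v=\min\{i\ge1:c_i\ne0\},\qquad k=u+v.
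\end{equation}
The $k-1$ consecutive coefficients $c_i$, $-u<i<v$, vanish. Since at least two of $c_0,\dots,c_{e-1}$ do not, we have
\[
1\le k\le e-1.
\]
Let $\overline Y_i$ be the form obtained from $Y_i$ by setting $X_j=0$ for $k<j\le e-1$.

\begin{lem}\label{L2.2}
Assume that $L$ has at least two terms. With $\langle\ \rangle$ denoting the linear span,
\begin{align}
\overline Y_i&\in c_v^{q^i}X_{v+i}+\langle X_{v+i+1},\dots,X_k\rangle,&&0\le i<u,\label{2.2}\\
\overline Y_u&=c_{-u}^{q^u}X_0+c_v^{q^u}X_k,\label{2.3}\\
\overline Y_i&\in c_{-u}^{q^i}X_{i-u}+\langle X_0,\dots,X_{i-u-1}\rangle,&&u<i<k.\label{2.4}
\end{align}
Moreover, the forms $Y_0,\dots,Y_{k-1},X_{k+1},\dots,X_{e-1}$, together with either one of $X_0$ and $X_k$, are a basis of the space of linear forms.
\end{lem}

\begin{proof}
The coefficient $c_{j-i}^{q^i}$ of $X_j$ in $Y_i$ vanishes when $i-u<j<i+v$. Restricting to $0\le j\le k$ gives \eqref{2.2} -- \eqref{2.4}. Let $V$ be the span of either of the two lists of $e$ forms. It contains $\overline Y_0,\dots,\overline Y_{k-1}$, and so by \eqref{2.3} it contains both $X_0$ and $X_k$. Then \eqref{2.2} gives successively $X_{k-1},\dots,X_v\in V$, and \eqref{2.4} gives successively $X_1,\dots,X_{v-1}\in V$.
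\end{proof}

Finally, for $1\le m\le q$ and $1\le k\le e-1$ we have
\begin{align}
m(q^k-1)&=(q-m)+(q-1)\sum_{0<i<k}q^i+(m-1)q^k,\label{2.5}\\
-m(q^k-1)&\equiv(m-1)+(q-m)q^k+(q-1)\sum_{k<i<e}q^i\pmod{q^e-1}.\label{2.6}
\end{align}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The case $b=1$}

\subsection{The classification}

\begin{prop}\label{P3.1}
Assume that $L$ has at least two terms, and let $u,v,k$ be as in \eqref{2.1}. Let $f=X^rL(X)$, where $r>0$, $r\equiv-d\pmod{(q^e-1)/(q-1)}$ and $1\le d\le q$. Then
\begin{equation}\label{3.1}
C(q^k-1)=(-1)^{d-1}\,c_v^{\,dq^u-1}\,c_{-u}^{\,q^k-dq^u}\ne0.
\end{equation}
\end{prop}

\begin{proof}
Let $N=q^k-1$. Since $q-1$ divides $N$, we have $rN\equiv-dN\pmod{q^e-1}$. By \eqref{2.6}, $f(x)^N=F(\mathbf x)$ for all $x\in\f_{q^e}$, where
\[
F=(Y_0\cdots Y_{k-1})^{q-1}\,X_0^{d-1}X_k^{q-d}(X_{k+1}\cdots X_{e-1})^{q-1}.
\]
(Both sides vanish at $x=0$.) The degree of $F$ is $e(q-1)$, so Lemma~\ref{L2.1} gives
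\[
C(N)=\bigl[(\overline Y_0\cdots\overline Y_{k-1})^{q-1}:X_0^{q-d}(X_1\cdots X_{k-1})^{q-1}X_k^{d-1}\bigr].
\]

We evaluate this by Lemma~\ref{L2.2}. If $u>0$, then $X_v$ occurs only in $\overline Y_0$. Since $X_v^{q-1}$ is required, the factor $\overline Y_0^{\,q-1}$ must contribute $(c_vX_v)^{q-1}$. If $u>1$, then among the remaining factors $X_{v+1}$ occurs only in $\overline Y_1$, and so on. Thus for $i=0,1,\dots,u-1$ in turn, $\overline Y_i^{\,q-1}$ must contribute $(c_v^{q^i}X_{v+i})^{q-1}$. In the same way, for $i=k-1,k-2,\dots,u+1$ in turn, $\overline Y_i$ is the only remaining factor involving $X_{i-u}$, and $\overline Y_i^{\,q-1}$ must contribute $(c_{-u}^{q^i}X_{i-u})^{q-1}$. These contributions account for $(X_1\cdots X_{k-1})^{q-1}$. Hence
\begin{align*}
C(N)&=c_v^{\,q^u-1}c_{-u}^{\,q^k-q^{u+1}}\bigl[(c_{-u}^{q^u}X_0+c_v^{q^u}X_k)^{q-1}:X_0^{q-d}X_k^{d-1}\bigr]\\
&=\binom{q-1}{d-1}c_v^{\,dq^u-1}c_{-u}^{\,q^k-dq^u},
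\end{align*}
and $\binom{q-1}{d-1}\equiv(-1)^{d-1}\pmod p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.2}]
The statement is clear when $L$ has at most one term, so assume that $L$ has at least two. Raising $X^rL(X)$ to the power $q^{e-h}$ preserves the permutation property. It replaces $r$ by $rq^{e-h}$ and, modulo $X^{q^e}-X$, it replaces $L$ by a polynomial of the form \eqref{1.1} with the same number of terms. We may therefore assume that $h=0$. Since $0<q^k-1<q^e-1$, Proposition~\ref{P3.1} shows that $X^rL(X)$ is not a PP of $\f_{q^e}$.
\end{proof}

\begin{rmk}\label{R3.2}
For the polynomial of Theorem~\ref{T1.1} with $q$ odd and $2\le a<e$, we have $u=e-a$ and $v=1$. Then \eqref{3.1} reads $C(q^{e-a+1}-1)=-1$, which covers all the cases in \cite[Sections 3 -- 6]{Chou-Hou}.
\end{rmk}

\subsection{The polynomials $g_{q^{a+1}-d,q}$}

\begin{proof}[Proof of Corollary~\ref{C1.3}]
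Let $X=Z^q-Z$. Comparing coefficients of $T^{m-1}$ in
\[
\sum_{\lambda\in\f_q}\frac1{Z+\lambda-T}=\frac{-1}{X+T-T^q}
\]
gives $\sum_\lambda(Z+\lambda)^{-m}=(-X)^{-m}$ for $1\le m\le q$. We have $(Z+\lambda)^{q^{a+1}}=Z+\lambda+S$, where $S=X+X^q+\cdots+X^{q^a}$. Hence
\[
\sum_{\lambda\in\f_q}(Z+\lambda)^{q^{a+1}-d}=(-X)^{1-d}+S(-X)^{-d}=(-1)^d\,\frac{S-X}{X^d},
\]
which is \eqref{1.2}.

Let $f=\sum_{i=1}^aX^{q^i-d}$ and $r=q^e-1-d>0$. If $d<q$, then $f$ induces the same map on $\f_{q^e}$ as $X^r\sum_{i=1}^aX^{q^i}$. If $d=q$, then $f-1$ induces the same map as $X^r\sum_{i=2}^aX^{q^i}$. Consider a sum of $m$ consecutive terms $X^{q^i}$, where $0\le m\le pe-2$, and write $m=se+t$ with $0\le s<p$ and $0\le t<e$. Its reduction modulo $X^{q^e}-X$ has $t$ coefficients $c_i$ equal to $s+1$ and $e-t$ equal to $s$. Since $(s,t)\ne(p-1,e-1)$, exactly one of them is nonzero if and only if $m=1$.

By Theorem~\ref{T1.2}, $f$ can thus be a PP only if $d<q$ and $f=X^{q-d}$, or $d=q$ and $f=1+X^{q^2-q}$. The former is a PP exactly under (ii), and the latter exactly under (i).
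\end{proof}

\subsection{The value set}

\begin{proof}[Proof of Theorem~\ref{T1.4}]
Write $Q=q^e$ and $f=X^{Q-1-d}L(X)$, and let $M$ be the number of omitted values. For $y\in\f_Q$ let $\nu(y)=|f^{-1}(y)|-1$. Then $\nu(y)\ge-1$ and $\sum_y\nu(y)=0$, so $\sum_y|\nu(y)|=2M$.

Let $\psi$ be the canonical additive character of $\f_Q$, and put
\[
W(z)=\sum_{t\in\f_Q}\psi(zt^d-t),\qquad S(w)=\sum_{y\in\f_Q}\nu(y)W(wy)\qquad(z\in\f_Q,\ w\in\f_Q^*).
\]
Clearly $W(0)=0$. Write $d=d_0p^l$ with $p\nmid d_0$. Then $d_0\ge2$ and $\psi(zt^d)=\psi(z^{1/p^l}t^{d_0})$, so Weil's bound \cite[Theorem~5.38]{LN} gives $|W(z)|\le(d_0-1)Q^{1/2}$. Therefore
\begin{equation}\label{3.2}
|S(w)|\le2M(d-1)Q^{1/2}.
\end{equation}

Next we show that $S(w)\in Q\mathbb Z$. We have $\sum_yW(wy)=Q$. Substituting $tx$ for $t$ when $x\ne0$, we also have
\[
\sum_{x\in\f_Q}W(wf(x))=-Q+\sum_{t\in\f_Q}\sum_{x\in\f_Q}\psi\bigl(wt^dL(x)-tx\bigr).
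\]
Each inner sum is $0$ or $Q$, because $L$ is additive. Hence $S(w)\in Q\mathbb Z$.

By \eqref{3.2}, it now suffices to show that $S(w)\ne0$ for some $w$. Assume the contrary. For each nontrivial character $\chi$ of $\f_Q^*$,
\[
0=\sum_{w\ne0}\overline\chi(w)S(w)=\Bigl(\sum_{y\ne0}\nu(y)\chi(y)\Bigr)\Bigl(\sum_{z\ne0}\overline\chi(z)\psi(z)\Bigr)\Bigl(\sum_{t\ne0}\chi(t)^d\psi(-t)\Bigr).
\]
The last two factors are Gauss sums and are nonzero. So the first factor vanishes for all nontrivial $\chi$, and $\nu$ is constant on $\f_Q^*$. Since $\nu(0)\ge0$ and $\sum_y\nu(y)=0$, the constant is $0$ or $-1$. In the first case $f$ is a PP, contrary to Theorem~\ref{T1.2}. In the second case $L$ vanishes on $\f_Q$, which is impossible because $L\ne0$ and $\deg L<Q$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The case $b\ge2$}

For positive integers $b<d$ and $j$, let
\[
P_j(T)=\sum_{i=0}^{bj-1}\binom{bj-1}i\binom{dj-1}iT^i\in\f_p[T].
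\]
In the proof of the next lemma, the generating function of these polynomials is written as a sum of branches of an algebraic function, as in the one-variable case of \cite{DvdK}. Its order of vanishing is then bounded by a Wronskian, in the manner of \cite{Brownawell-Masser, Voloch}.

\begin{lem}\label{L4.1}
Let $b<d$ be coprime positive integers and let $p>12bd(b+d)$. If $t\in\overline\f_p$ and $t\ne1$, then $P_j(t)\ne0$ for some $1\le j\le2(b+d)$.
\end{lem}

\begin{proof}
Since $P_1(0)=1$, we may assume that $t\ne0$. Let $K=\overline\f_p$ and $n=b+d$. In the rational function field $K(w)$, put
\[
s=\frac{w^b}{(w+t)^b(w+1)^d},\qquad B=bt(w+1)-d\,w(w+t),\qquad \phi=\frac wB.
\]
The quadratic $B$ does not vanish at $0$, $-t$ or $-1$, and
\begin{equation}\label{4.1}
\frac{\mathrm ds}s=\frac{B\,\mathrm dw}{w(w+t)(w+1)},\qquad \phi\,\frac{\mathrm ds}s=\frac{\mathrm dw}{(w+t)(w+1)}.
\end{equation}
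The extension $K(w)/K(s)$ has degree $n<p$, so it is separable and tame. The ramification indices are $b$ and $d$ at the places $w=0,\infty$ above $s=0$, and also at the places $w=-t,-1$ above $s=\infty$. At a root of $B$ of multiplicity $l\in\{1,2\}$ the index is $l+1$. There is no other ramification.

Let $\Omega$ be the Galois closure of $K(w)/K(s)$. Its group $\Gamma$ is a transitive group of permutations of the conjugates $w_1,\dots,w_n$ of $w$, and $p\nmid|\Gamma|$. For each $\xi\in K\cup\{\infty\}$, let $z=s-\xi$ (or $z=1/s$ if $\xi=\infty$), and fix a $K(s)$-embedding of $\Omega$ in $K((z^{1/(6bd)}))$. Let $\ord_\xi$ be the resulting valuation, with $\ord_\xi z=1$.

Number the conjugates so that $w_1,\dots,w_b$ are those with $\ord_0w_i>0$. Put $\phi_i=\phi(w_i)$ and $\Phi=\phi_1+\cdots+\phi_b$. At $\xi=0$, $\Phi$ is the trace of $\phi$ from $K((w))$ to $K((s))$, and $\ord_0\Phi>0$. Residues are preserved by the trace, so by \eqref{4.1}, for $j\ge1$ the coefficient of $s^j$ in $\Phi$ is
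\[
\Res_{w=0}\Bigl(s^{-j}\phi\,\frac{\mathrm ds}s\Bigr)=[(w+t)^{bj-1}(w+1)^{dj-1}:w^{bj-1}]=P_j(t).
\]
Thus we have to prove that $\Phi\ne0$ and $\ord_0\Phi\le2n$.

\medskip
{\em Step 1. $\Phi\ne0$.} The inertia group at $\xi=0$ contains a product of a $b$-cycle and a disjoint $d$-cycle. Its $b$th power is a $d$-cycle $\tau$ with $b$ fixed points. A block of $\Gamma$ containing both a point fixed by $\tau$ and a point moved by $\tau$ contains all $d>n/2$ moved points, and so is the whole set. Hence the size of a proper block divides both $b$ and $d$, and $\Gamma$ is primitive. By Jordan's theorem \cite[Theorem~13.1]{Wielandt}, a primitive group containing a nontrivial cycle with a fixed point is $2$-transitive. The semisimple $K\Gamma$-module $K^n$ therefore has a $2$-dimensional endomorphism ring. So its only proper nonzero submodules are the constant vectors and the vectors with sum $0$.

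The set $\{(\lambda_i)\in K^n:\sum_i\lambda_i\phi_i=0\}$ is a submodule, and it is proper since $\phi\ne0$. The vector $(1,\dots,1,0,\dots,0)$ with $b$ ones is not constant and has nonzero sum, so it does not lie in this submodule. Hence $\Phi\ne0$.

\medskip
{\em Step 2. An estimate for a Wronskian.} The derivation $\theta=s\,\mathrm d/\mathrm ds$ extends uniquely to $\Omega$ and commutes with $\Gamma$. Let $\boldsymbol\phi=(\phi_1,\dots,\phi_n)$, and let $m\le n$ be the largest integer such that the rows $\boldsymbol\phi,\theta\boldsymbol\phi,\dots,\theta^{m-1}\boldsymbol\phi$ are linearly independent over $\Omega$. Let $A$ be the $m\times n$ matrix with these rows, and let $\mathcal M$ be the set of its nonzero $m\times m$ minors. The group $\Gamma$ permutes $\mathcal M$ up to sign. Put
\[
o_\xi=\min_{y\in\mathcal M}\ord_\xi y,\qquad H=-\sum_{\xi\in K\cup\{\infty\}}o_\xi\in\frac1{6bd}\,\mathbb Z.
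\]
Almost all $o_\xi$ are $0$, and they are unchanged by invertible column operations on $A$ over $K$.

If $\xi\in\{0,\infty\}$, then $\ord_\xi\phi_i\ge0$ for all $i$, and $\theta=\pm z\,\mathrm d/\mathrm dz$ does not lower $\ord_\xi$. Hence $o_0\ge0$ and $o_\infty\ge0$.

Now let $\xi\in K^*$, and let $\mu_\xi$ be the number of roots of $B$ above $\xi$, counted with multiplicity; thus $\sum_\xi\mu_\xi=2$. A root of multiplicity $l$ gives $l+1$ of the $\phi_i$, each of valuation $-l/(l+1)>-1$. Their sum lies in $K((z))$, and hence in $K[[z]]$. All other $\phi_i$ lie in $K[[z]]$. After column operations, therefore, $\mu_\xi$ entries of $\boldsymbol\phi$ have valuation greater than $-1$ and the rest lie in $K[[z]]$. Here $\theta=(z+\xi)\,\mathrm d/\mathrm dz$ preserves $K[[z]]$ and lowers valuations by at most $1$. So the entries in $\mu_\xi$ columns have valuation greater than $-m\ge-n$, and the other columns have entries in $K[[z]]$. Hence $o_\xi\ge-n\mu_\xi$. Summing over $\xi$, we get
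\begin{equation}\label{4.2}
H\le2n-o_0\le2n.
\end{equation}

\medskip
{\em Step 3. The elements of $\mathcal M$ are proportional over $K$.} For $y\in\mathcal M$, the norm $\prod_{\gamma\in\Gamma}\gamma y$ lies in $K(s)^*$, so
\begin{equation}\label{4.3}
0=\sum_\xi\sum_{\gamma\in\Gamma}\ord_\xi(\gamma y)\ge|\Gamma|\sum_\xi o_\xi=-|\Gamma|H.
\end{equation}
Hence $H\ge0$. By the choice of $m$, we have $\theta^m\boldsymbol\phi=\sum_{i<m}\rho_i\theta^i\boldsymbol\phi$ with $\rho_i\in\Omega$. Differentiating a minor row by row gives $\theta y=\rho y$ for all $y\in\mathcal M$, where $\rho=\rho_{m-1}$. It follows that $\rho$ is fixed by $\Gamma$, so $\rho\in K(s)$.

Given $\xi$, choose $y\in\mathcal M$ with $\ord_\xi y=o_\xi$. Since $\rho\,\mathrm ds/s=\mathrm dy/y$, the residue of $\rho\,\mathrm ds/s$ at $\xi$ is the image of $o_\xi$ in $K$. By the residue theorem for $K(s)$, $p$ divides the integer $6bdH$. But $0\le6bdH\le12bdn<p$ by \eqref{4.2}, so $H=0$.

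Thus equality holds in \eqref{4.3}, that is, $\ord_\xi(\gamma y)=o_\xi$ for all $\xi$, all $\gamma\in\Gamma$ and all $y\in\mathcal M$. The quotient of two elements of $\mathcal M$ therefore has no zero or pole in $\Omega$, and so lies in $K$.

\medskip
{\em Step 4. Conclusion.} By Step~3 and Cramer's rule, every column of $A$ is a $K$-linear combination of $m$ fixed columns. So the $K$-span of $\phi_1,\dots,\phi_n$ has dimension at most $m$. It contains $\Phi$, which is nonzero by Step~1. Column operations over $K$ thus bring $\boldsymbol\phi$ to the form $(\Phi,\eta_2,\dots,\eta_m,0,\dots,0)$, where $\ord_0\eta_i\ge0$. Only one nonzero minor remains. The entries of its first column have valuation at least $\ord_0\Phi$ at $\xi=0$, and its other entries have nonnegative valuation. Hence $\ord_0\Phi\le o_0$. Finally, $o_0\le2n$ by \eqref{4.2}, since $H=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1.5}]
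The statement is clear when $L$ has at most one term. Assume that $L$ has at least two terms and that $f=L(X)^b/X^d$ permutes $\f_{q^e}^*$; we derive a contradiction.

Since $L$ has no root in $\f_{q^e}^*$, it permutes $\f_{q^e}$. Its inverse $L^{-1}$ is again of the form \eqref{1.1} with at least two terms, and $1/f(L^{-1}(x))=L^{-1}(x)^d/x^b$. So we may assume that $b\le d$. If a power of a map $\f_{q^e}^*\to\f_{q^e}^*$ is injective, then so is the map itself. Dividing $b$ and $d$ by their greatest common divisor, we may therefore assume that they are coprime. The case $b=d=1$ is excluded by Theorem~\ref{T1.2}, so $b<d$.

Let $k$ be as in \eqref{2.1}. Let $U$ be the span of the $e-2$ forms
\[
Y_1,\dots,Y_{k-1},X_{k+1},\dots,X_{e-1},
\]
and let $R$ be the product of their $(q-1)$th powers. By Lemma~\ref{L2.2}, each of the pairs $(Y_0,X_k)$ and $(Y_0,X_0)$ extends this list to a basis of the space of linear forms. The semilinear bijection $\sum_j\lambda_jX_j\mapsto\sum_j\lambda_j^qX_{j+1}$ sends $Y_i$ to $Y_{i+1}$. Applying it to the basis $Y_0,\dots,Y_{k-1},X_k,\dots,X_{e-1}$ shows that the pair $(Y_k,X_0)$ also extends the list to a basis. Therefore
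\[
Y_k\equiv\alpha Y_0+\beta X_k,\qquad X_0\equiv\gamma Y_0+\delta X_k\pmod U,
\]
where $\alpha,\beta,\gamma,\delta\in\f_{q^e}$ satisfy
\begin{equation}\label{4.4}
\delta\ne0,\qquad\alpha\delta-\beta\gamma\ne0.
\end{equation}

Let $1\le j\le2(b+d)$ and $N=j(q^k-1)$. Then $bj<dj<p\le q$ and $0<N<q^e-1$. By \eqref{2.5} and \eqref{2.6}, $f(x)^N=F_j(\mathbf x)$ for $x\in\f_{q^e}^*$, where
\[
F_j=R\,Y_0^{q-bj}Y_k^{bj-1}X_k^{q-dj}X_0^{dj-1}
\]
is homogeneous of degree $e(q-1)$. Since $f$ permutes $\f_{q^e}^*$, Lemma~\ref{L2.1} gives
\[
[F_j:(X_0\cdots X_{e-1})^{q-1}]=0.
\]
Every other monomial of degree $e(q-1)$ lies in the ideal $I=(X_0^q,\dots,X_{e-1}^q)$. Hence $F_j\in I$.

The ideal $I$ is generated by the $q$th powers of the members of any basis of linear forms. (This fact also underlies Glynn's formula \cite{Glynn} for the $(p-1)$th power of a determinant.) In particular, $RU\subset I$ and $R(Y_0X_k)^{q-1}\notin I$. Modulo $I$ we thus have
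\[
F_j\equiv R\,Y_0^{q-bj}X_k^{q-dj}(\alpha Y_0+\beta X_k)^{bj-1}(\gamma Y_0+\delta X_k)^{dj-1}\equiv T_j\,R(Y_0X_k)^{q-1},
\]
where
\[
T_j=\sum_{i=0}^{bj-1}\binom{bj-1}i\binom{dj-1}i\alpha^{bj-1-i}(\beta\gamma)^i\delta^{dj-1-i}.
\]
Consequently $T_j=0$ for $1\le j\le2(b+d)$.

If $\alpha=0$, then $T_1=\binom{d-1}{b-1}(\beta\gamma)^{b-1}\delta^{d-b}$, which is nonzero by \eqref{4.4} and because $p>d$. So $\alpha\ne0$. Then $t=\beta\gamma/(\alpha\delta)\ne1$ by \eqref{4.4}, and $T_j=\alpha^{bj-1}\delta^{dj-1}P_j(t)$. Hence $P_j(t)=0$ for $1\le j\le2(b+d)$, which contradicts Lemma~\ref{L4.1}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
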